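# Rényi-2 decay of kinetic samplers by time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Luo proved that, under a logarithmic Sobolev inequality, the Rényi divergence of order two decays exponentially along underdamped Langevin dynamics, the bouncy particle sampler and the Zigzag sampler. We give a short proof with the same hypotheses and better constants. Reversing the velocity reverses time, and this symmetry lets us compare the time integral of the $\chi^2$ divergence with the same integral for overdamped Langevin dynamics. The classical overdamped estimate and a scalar differential inequality then give the theorem. No modified energy is constructed and no hypocoercivity theorem is quoted.

## 1. Introduction

### Setting

Let $U\in C^2(\mathbb R^d)$, with $U(x)\to\infty$ as $|x|\to\infty$ and $\int e^{-U}dx<\infty$. Put $\mu_x\propto e^{-U}dx$ and $\mu=\mu_x\otimes N(0,I_d)$. Norms and inner products are those of real $L^2(\mu)$, with the Hilbert–Schmidt norm on matrices. We assume

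$$\operatorname{Ent}_{\mu_x}(h^2)\le\frac2m\|\nabla h\|^2,\qquad \alpha I_d\preceq\nabla^2U\preceq\beta I_d. \tag{1}$$

Here $m>0$ is the constant of the logarithmic Sobolev inequality (LSI), $\alpha\in\mathbb R$, and $\beta=\infty$ is allowed except for the Zigzag sampler. Set $K=(-\alpha)_+$. Since $U$ has a minimum, $\beta\ge0$.

Write $\Pi h$ for the Gaussian average of $h(x,v)$ over $v$, and $h^\perp=h-\Pi h$. Fix $\gamma>0$. Underdamped Langevin dynamics (ULD) has generator

$$Lh=v\cdot\nabla_xh-\nabla U\cdot\nabla_vh+\gamma(\Delta_vh-v\cdot\nabla_vh).$$

The bouncy particle sampler (BPS) and the Zigzag sampler (ZZ) have generator

$$Lh=v\cdot\nabla_xh+\sum_i(v\cdot b_i)_+\,[h(x,\sigma_iv)-h(x,v)]-\gamma h^\perp,$$

where $\sigma_iv=v-2(v\cdot n_i)n_i$ and $n_i=b_i/|b_i|$. Terms with $b_i(x)=0$ are omitted. For BPS there is one field, $b_1=\nabla U$. For ZZ there are $d$ fields, $b_i=(\partial_iU)e_i$. In both cases the $n_i$ are orthonormal and $\sum_ib_i=\nabla U$.

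As in [1], we take as given that these processes are well posed and preserve $\mu$, so that $P_t=e^{tL}$ is a strongly continuous contraction semigroup on $L^2(\mu)$. If $\varrho_t$ is the law at time $t$, then $f_t=d\varrho_t/d\mu-1$ equals $P_t^*f_0$. The Rényi-2 divergence

$$r(t)=\operatorname R_2(\varrho_t\mid\mu)=\log(1+\|f_t\|^2)$$

is therefore continuous and nonincreasing whenever $r(0)<\infty$.

### The theorem

**Theorem 1.** *Assume (1), let $r(0)\le R<\infty$, and put $M=m(1+R)$. Then*

$$r(t)\le e^{1-t/\tau}\,r(0)\qquad\text{for all }t\ge0,$$

*where $\tau$ is given by the middle column of the following table.*

| Sampler | $m\gamma\tau$ | $m\gamma/\Lambda$ in [1] |
|---|---|---|
| ULD | $\frac92\gamma^2+5M+4K$ | $\frac92(\gamma^2+3M+K)$ |
| BPS | $\frac92\gamma^2+\min\{d(47M+88K),\ 47M+88K+40\beta d\}$ | $450\,(\gamma^2+\min\{d(M+K),\ M+K+\beta d\})$ |
| ZZ | $\frac92\gamma^2+47M+88K+40\beta$ | $450\,(\gamma^2+M+K+\beta)$ |

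The main theorem of Lu and Luo [1, Theorem 1.1] states that $r(t)\le3e^{-\Lambda t}r(0)$ under the same hypotheses, with $\Lambda$ as in the last column. Since $e<3$ and $1/\tau\ge\Lambda$ in every row, Theorem 1 contains it. For BPS and ZZ, $1/\tau\ge5\Lambda$.

### Previous results

To our knowledge, [1] contains the only previous proof. It uses the modified-energy method of Dolbeault, Mouhot and Schmeiser [2], with the shifted corrector of Fan, Li and Lu [3]. Its steps are:

1. Import operator bounds for the corrector from [3], and show that the modified energy is equivalent to the squared norm.
2. Differentiate the modified energy and absorb the cross terms by tuning a weight.
3. Prove a nonlinear lower bound on the macroscopic dissipation, by applying the LSI to a density smoothed with the square root of a resolvent.
4. Tune the shift, pass from the position marginal to the joint density, and compare a logarithm of the modified energy with $r$.

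Exponential $L^2$ decay was known earlier [3–6]. Converted directly, it gives mixing times linear in $R$, against order $\sqrt{R\log R}$ in [1]. Eberle and Lörler [7] give a simple approach to $L^2$ relaxation through the singular value gap of the two-point motion. Stronger bounds are known under more restrictive hypotheses: for ULD with convex $U$ [8], and in relative entropy for BPS with smooth, strongly convex $U$ and bounded initial density [9]. These results do not cover the theorem of [1].

### What is new

Our proof uses none of the four steps above. It rests on one linear inequality. Let $L_o=\Delta-\nabla U\cdot\nabla$ be the self-adjoint overdamped generator on $L^2(\mu_x)$, and let $Q_t=e^{tL_o}$. Set

$$(A,B)=\begin{cases}(2,\,0)&\text{for ULD},\\ (44d,\,0),\ \text{ or }(44,\,20\beta d)\text{ if }\beta<\infty,&\text{for BPS},\\ (44,\,20\beta)&\text{for ZZ},\end{cases}$$

and put $a=A+3$ and $c=\frac92\gamma^2+2AK+2B$. For BPS, either choice of $(A,B)$ is valid.

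**Theorem 2.** *Assume (1). For every $f\in L^2(\mu)$ with mean zero,*

$$\gamma\int_0^\infty\|P_t^*f\|^2\,dt\ \le\ a\|f\|^2+c\int_0^\infty\|Q_t\Pi f\|^2\,dt. \tag{2}$$

The proof of (2) uses time reversal and a single time-independent test function. The bound $R$ plays no role in it. The full LSI is then needed only for the overdamped semigroup.

The contribution is Lemma 3, the comparison (2), and the deduction of Theorem 1 from it. The following ingredients are known, and we prove what we need of each.

- The velocity-reversal symmetry is classical. It is used in [10] to bound $L^{-1}$ and in [11] to compare asymptotic variances. Bounding a resolvent with a test function is also classical [12].
- Lemma 4 is the usual Gaussian-moment and Bochner computation. It condenses [1, §3.3], using the common form of the two jump generators from [6].
- The overdamped Rényi estimate (9) is from [13, 14].
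- The final step is a nonlinear variant of the integral criteria for exponential decay of Datko, Haraux and Komornik; see [15, 16].

## 2. Two standard properties

Let $Fh(x,v)=h(x,-v)$. This is a self-adjoint isometry with $F\Pi=\Pi F=\Pi$. All three samplers satisfy

$$P_t^*=FP_tF, \tag{3}$$

$$-\langle h,L^*h\rangle\ge\gamma\|h^\perp\|^2\qquad(h\in D(L^*)). \tag{4}$$

Indeed, on test functions, integration by parts and the changes of variables $v\mapsto\sigma_iv$ give $\langle Lh,g\rangle=\langle h,FLFg\rangle$ and

$$-\langle h,Lh\rangle=\begin{cases}\gamma\|\nabla_vh\|^2&\text{for ULD},\\[2pt] \gamma\|h^\perp\|^2+\frac12\sum_i\int(v\cdot b_i)_+[h(x,\sigma_iv)-h(x,v)]^2d\mu&\text{for BPS and ZZ}.\end{cases} \tag{5}$$

Also $\|\nabla_vh\|\ge\|h^\perp\|$ by the Gaussian Poincaré inequality.

These identities yield (3) and (4) because $C_c^\infty$ is a core for $L$. It is likewise a core for $L_o$. Such domain facts are used without proof in [1]. For completeness we verify them in the appendix.

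## 3. Proof of Theorem 2

A reversible semigroup satisfies $\|Q_tu\|^2=\langle Q_{2t}u,u\rangle$, so the time integral of the squared norm is a resolvent pairing. By (3), a similar identity holds for $P_t^*$, up to an error controlled by (4).

**Lemma 3.** *Let $f\in L^2(\mu)$ and $k\in D(L)$ satisfy $\Pi k=0$ and $\Pi Lk=-\Pi f$. Then*

$$\gamma\int_0^\infty\|P_t^*f\|^2\,dt\le3\|f\|^2+\frac{\gamma^2}4\|k\|^2+\|(Lk)^\perp\|^2.$$

*Proof.* Write $f_t=P_t^*f$. By (3),

$$\langle f_t,Ff_t\rangle=\langle f_t,P_tFf\rangle=\langle f_{2t},Ff\rangle.$$

Since $f_t-Ff_t=f_t^\perp-Ff_t^\perp$, it follows that

$$\|f_t\|^2=\langle f_{2t},Ff\rangle+\tfrac12\|f_t-Ff_t\|^2\le\langle f_{2t},Ff\rangle+2\|f_t^\perp\|^2. \tag{6}$$

Integrating (4) along the semigroup gives $2\gamma\int_0^\infty\|f_t^\perp\|^2dt\le\|f\|^2$, first for $f\in D(L^*)$ and then for all $f$ by density.

Fix $\lambda>0$ and let $g=\int_0^\infty e^{-\lambda t}f_t\,dt=(\lambda-L^*)^{-1}f$. Then (6) gives

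$$\int_0^\infty e^{-2\lambda t}\|f_t\|^2dt\le\tfrac12\langle g,Ff\rangle+\frac{\|f\|^2}\gamma. \tag{7}$$

Put $w=\frac12(f+Ff)+(L-\lambda)k$. The hypotheses on $k$ give $\Pi w=0$. Moreover $\langle g,(L-\lambda)k\rangle=-\langle f,k\rangle$, and $\langle g,f\rangle\ge\gamma\|g^\perp\|^2$ by (4). Hence

$$\begin{aligned}\tfrac12\langle g,Ff\rangle&=\langle f,k\rangle+\langle g^\perp,w\rangle-\tfrac12\langle g,f\rangle\\ &\le\langle f,k\rangle+\|g^\perp\|\,\|w\|-\frac\gamma2\|g^\perp\|^2\ \le\ \langle f,k\rangle+\frac{\|w\|^2}{2\gamma}.\end{aligned}$$

Insert this in (7), use $\|w\|=\|w^\perp\|\le\|f\|+\|(Lk)^\perp\|+\lambda\|k\|$, and let $\lambda\downarrow0$:

$$\gamma\int_0^\infty\|f_t\|^2dt\le\|f\|^2+\gamma\|f\|\,\|k\|+\tfrac12\bigl(\|f\|+\|(Lk)^\perp\|\bigr)^2.$$

The second term is at most $\|f\|^2+\frac{\gamma^2}4\|k\|^2$. The third is at most $\|f\|^2+\|(Lk)^\perp\|^2$. ∎

**Lemma 4.** *Let $\phi\in C_c^\infty(\mathbb R^d)$ and $k=v\cdot\nabla\phi$. Then $k\in D(L)$, $\Pi k=0$, $\|k\|=\|\nabla\phi\|$, $\Pi Lk=L_o\phi$, and*

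$$\|(Lk)^\perp\|^2\le A\|L_o\phi\|^2+(2\gamma^2+AK+B)\|\nabla\phi\|^2.$$

*Proof.* A smooth cutoff in $|v|$ and dominated convergence show that $k\in D(L)$, with

$$Lk=v^{\mathsf T}\nabla^2\phi\,v-\gamma k-J,\qquad J=\begin{cases}\nabla U\cdot\nabla\phi&\text{for ULD},\\ \sum_i2(v\cdot n_i)_+^2\;b_i\cdot\nabla\phi&\text{for BPS and ZZ}.\end{cases}$$

Fix $x$ and let $v$ be standard Gaussian. Then:

- $k$ has mean $0$ and variance $|\nabla\phi|^2$;
- $v^{\mathsf T}\nabla^2\phi\,v-\gamma k$ has mean $\Delta\phi$ and variance $2|\nabla^2\phi|^2+\gamma^2|\nabla\phi|^2$;
- the variables $2(v\cdot n_i)_+^2$ are independent, with mean $1$ and variance $5$.

This proves the stated identities. Next, pairing $\nabla L_o\phi=L_o\nabla\phi-\nabla^2U\,\nabla\phi$ with $\nabla\phi$ gives Bochner's bound

$$\|\nabla^2\phi\|^2\le W:=\|L_o\phi\|^2+K\|\nabla\phi\|^2.$$

For ULD we have $J^\perp=0$, so $\|(Lk)^\perp\|^2\le2W+\gamma^2\|\nabla\phi\|^2$, as required. For BPS and ZZ,

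$$\|(Lk)^\perp\|^2\le4W+2\gamma^2\|\nabla\phi\|^2+10S,\qquad S=\sum_i\|b_i\cdot\nabla\phi\|^2. \tag{8}$$

For BPS, $S=\|\Delta\phi-L_o\phi\|^2\le(\sqrt d+1)^2W\le4dW$. This gives $(A,B)=(44d,0)$.

Now let $\beta<\infty$. For $u\in C_c^\infty(\mathbb R^d)$, integration by parts gives

$$\|u\,\partial_iU\|^2=\int\bigl(u^2\partial_{ii}U+2u\,\partial_iu\,\partial_iU\bigr)d\mu_x\le\beta\|u\|^2+\tfrac12\|u\,\partial_iU\|^2+2\|\partial_iu\|^2.$$

With $u=\partial_j\phi$, this reads $\|\partial_iU\,\partial_j\phi\|^2\le2\beta\|\partial_j\phi\|^2+4\|\partial_{ij}\phi\|^2$.

For ZZ, summing over $i=j$ gives $S\le2\beta\|\nabla\phi\|^2+4W$. For BPS, Cauchy–Schwarz and summing over all $i,j$ give $S\le2\beta d\|\nabla\phi\|^2+4W$. Substituting in (8) gives the two remaining pairs $(A,B)$. ∎

*Proof of Theorem 2.* Suppose first that $\Pi f=-L_o\phi$ with $\phi\in C_c^\infty(\mathbb R^d)$. Then $\|L_o\phi\|\le\|f\|$, so Lemmas 3 and 4 bound the left side of (2) by $a\|f\|^2+\frac c2\|\nabla\phi\|^2$. By the spectral theorem,

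$$\tfrac12\|\nabla\phi\|^2=\int_0^\infty\|Q_tL_o\phi\|^2dt,$$

which proves (2) for such $f$.

The LSI implies the Poincaré inequality with constant $m$ [17, Proposition 5.1.3]. Thus $L_o$ is invertible on mean-zero functions, and the right side of (2) is continuous in $f$. Since $C_c^\infty$ is a core for $L_o$, the functions $f$ just treated are dense in the mean-zero subspace of $L^2(\mu)$. Fatou's lemma completes the proof. ∎

## 4. Proof of Theorem 1

**The overdamped estimate.** Let $u\in L^2(\mu_x)$ be a probability density. Put $u_s=Q_su$ and $N(s)=\|u_s\|^2$. Jensen's inequality for $z\log z$ under the probability measure $u_s\,d\mu_x$ gives $\int u_s^2\log u_s\,d\mu_x\ge N\log N$. Equivalently, $\operatorname{Ent}_{\mu_x}(u_s^2)\ge N\log N$. By the LSI,

$$N'=-2\|\nabla u_s\|^2\le-mN\log N\qquad(s>0),$$

and therefore

$$\log N(s)\le e^{-ms}\log N(0). \tag{9}$$

**An integral inequality for $r$.** For $z\ge0$, define

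$$G(z)=\int_0^z\frac{e^s-1}s\,ds=\sum_{n\ge1}\frac{z^n}{n\cdot n!}.$$

Then $G'\ge1$, and comparing power series coefficients gives

$$G(z)\le zG'(z)=e^z-1\le(1+z)G(z). \tag{10}$$

Apply (9) to the position density $u=1+\Pi f_t$, for which $\log N(0)\le r(t)$:

$$\int_0^\infty\|Q_s\Pi f_t\|^2ds\le\int_0^\infty\Bigl(\exp\bigl(e^{-ms}r(t)\bigr)-1\Bigr)ds=\frac{G(r(t))}m.$$

By (10), we also have $\|f_t\|^2=e^{r(t)}-1\le(1+R)G(r(t))$. So (2), applied to $f_t$, gives

$$I(t):=\int_t^\infty\bigl(e^{r(s)}-1\bigr)ds\le\tau\,G(r(t)) \tag{11}$$

whenever

$$m\gamma\tau\ge aM+c=\tfrac92\gamma^2+(A+3)M+2AK+2B.$$

The values of $\tau$ in Theorem 1 satisfy this condition. For BPS, take the better choice of $(A,B)$ and use $44d+3\le47d$.

**Conclusion.** Define the $C^1$ function $y\ge0$ by $\tau G(y(t))=I(t)$. By (11), $y\le r$. Hence

$$\tau G'(y)\,y'=-(e^r-1)\le-(e^y-1)=-y\,G'(y).$$

Thus $y'\le-y/\tau$, and $y(t)\le e^{-t/\tau}r(0)$. Since $r$ is nonincreasing, (10) gives

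$$\tau\bigl(e^{r(t+\tau)}-1\bigr)\le I(t)=\tau G(y(t))\le\tau\bigl(e^{y(t)}-1\bigr).$$

So $r(t+\tau)\le y(t)\le e^{-t/\tau}r(0)$, which is the claim at all times at least $\tau$. At earlier times the claim follows from $r(t)\le r(0)$. ∎

## 5. Two by-products

**The $L^2$ rates.** Theorem 2 used the LSI only through the Poincaré inequality. Under that inequality alone, with constant $m$, (2) gives

$$I(t)\le\tau_0\|f_t\|^2=-\tau_0I'(t),\qquad\tau_0=\frac1\gamma\Bigl(a+\frac c{2m}\Bigr).$$

Together with $\tau_0\|f_{t+\tau_0}\|^2\le I(t)$, this yields $\|f_t\|^2\le e^{1-t/\tau_0}\|f_0\|^2$. For ULD with convex $U$ and $\gamma=\sqrt m$, we recover the rate of order $\sqrt m$ from [3, 4].

**The mixing time.** In [1], the order $\sqrt{R\log R}$ comes from applying the main theorem in dyadic stages. Here it follows directly. Put $p=a/\gamma$, $q=c/(m\gamma)$ and $\Psi(z)=p(e^z-1)+qG(z)$. The proof of (11) gives $I\le\Psi(r)$. Moreover,

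$$\Psi(z)\le(p+q)(e^z-1),\qquad\Psi'(z)\le\Bigl(p+\frac{p+q}z\Bigr)(e^z-1).$$

Repeat the concluding step with $y=\Psi^{-1}(I)$. The first bound gives $r(t+p+q)\le y(t)$. The second shows that $py+(p+q)\log y$ has derivative at most $-1$ while $y>0$. Hence, for $0<\eta\le R$,

$$r(t)\le\eta\qquad\text{whenever}\qquad t\ge pR+(p+q)\log\frac{eR}\eta.$$

With $\eta$, the dimension and the target fixed, the choice $\gamma\asymp\sqrt{R/\log R}$ makes this time $O(\sqrt{R\log R})$ as $R\to\infty$.

## Appendix: domains

This appendix verifies the routine domain facts used in Sections 2 and 3.

**$C_c^\infty$ is a core for $L$ and for $L_o$.** For BPS and ZZ, delete the bounded term $-\gamma h^\perp$. The result is still a generator and has the same cores. It suffices to show that $(\lambda-L)C_c^\infty$ is dense for large $\lambda>0$.

Suppose that $Fu\in L^2(\mu)$ is orthogonal to this space. Orthogonality extends to $(\lambda-L)C_c^2$ by approximation. The formal adjoint of $L$ is $FLF$, so $Lu=\lambda u$ in distributions.

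Let $u_\varepsilon$ be a mollification of $u$. Friedrichs' lemma [18] states that $Xu_\varepsilon-(Xu)_\varepsilon\to0$ in $L^2_{\rm loc}$ for every $u\in L^2_{\rm loc}$ and every first-order operator $X$ with $C^1$ coefficients. The Laplacian commutes with mollification, and the jump terms are continuous on $L^2_{\rm loc}$. Hence $Lu_\varepsilon\to\lambda u$ in $L^2_{\rm loc}$.

Take a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We choose compactly supported cutoffs $\chi_n\to1$.

- For ULD, let $\chi_n=\theta\bigl((U+|v|^2/2)/n\bigr)$. The Hamiltonian part of $L$ annihilates $\chi_n$, so
$$\langle\chi_n^2u_\varepsilon,Lu_\varepsilon\rangle=-\gamma\langle\nabla_v(\chi_n^2u_\varepsilon),\nabla_vu_\varepsilon\rangle\le\gamma\int u_\varepsilon^2\,|\nabla_v\chi_n|^2d\mu.$$
- For BPS and ZZ, let $\chi_n=\theta(|x|/n^2)\,\theta(|v|/n)$. The reflections preserve $\chi_n$, so $L(\chi_nu_\varepsilon)=\chi_nLu_\varepsilon+u_\varepsilon\,v\cdot\nabla_x\chi_n$. By (5) with $\gamma=0$,
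$$\langle\chi_n^2u_\varepsilon,Lu_\varepsilon\rangle\le\int u_\varepsilon^2\,|v\cdot\nabla_x\chi_n|\,d\mu.$$

In both cases the weight on the right is compactly supported and uniformly $O(1/n)$. Letting $\varepsilon\to0$ gives $\lambda\|\chi_nu\|^2\le O(1/n)\|u\|^2$, so $u=0$. The argument for ULD also applies to $L_o$, with $\chi_n=\theta(|x|/n)$ and $\nabla_x$ in place of $\nabla_v$.

**Properties (3) and (4).** By the core property, $\langle Lh,g\rangle=\langle h,FLFg\rangle$ extends to all $h$ and $g$ with $h,Fg\in D(L)$. Thus $L^*$ extends $FLF$. Both operators generate contraction semigroups, so they are equal, which is (3). Likewise, $-\langle h,Lh\rangle\ge\gamma\|h^\perp\|^2$ extends from $C_c^\infty$ to $D(L)$. Conjugating by $F$ gives (4).
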